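\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The smallest integral of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $H$ is called an \emph{integral} of $G$ when $H'\cong G$. Let $f(n)$ be
the least number such that each integrable group of order $n=\prod p^{a_p}$ has
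an integral of order at most $f(n)$. Ara\'ujo, Cameron, Casolo and Matucci
proved that $f(n)$ is finite and conjectured that $f(n)\le n^3$. We disprove the
conjecture and find the true rate of growth. With
$\Lambda(n)=\prod p^{a_p^2/4}$, we show:
\begin{itemize}\itemsep0pt
\item $f(n)\le n^3\Lambda(n)$ for all $n$, and $f(n)\le n^3$ for cube-free $n$.
\item $f(n)\ge n^{-109}\Lambda(n)$ for all odd $n$. For even $n$ the same holds
with an extra factor $2^{-O(a_2^{5/3})}$.
\item The maximum of $f(n)$ for $n\le x$ is $x^{(1/4+o(1))\log_2x}$.
\end{itemize}
\end{abstract}

\section{Introduction}

A group $G$ is \emph{integrable} if it is isomorphic to the derived group of
some group $H$, which is then an \emph{integral} of $G$.

Ara\'ujo, Cameron, Casolo and Matucci \cite[Theorem 2.2]{accm} proved that a
finite integrable group always has a finite integral. So we may define $f(n)$ as
the largest order of a smallest integral of an integrable group of order $n$.
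They asked for a good bound on $f(n)$ \cite[Problem 10.2]{accm}, and conjectured
that $f(n)\le n^3$. They obtained the bound $n^{1+o(1)}$ for abelian groups and
$n^{\log_2n}$ for centreless groups.

In a sequel with Quadrelli \cite{accmq}, the problem was reduced to bounding the
exponent of the centre of some integral. Kalithasan and Thomas \cite{kt} recently
did this by a cohomological argument. They showed that an integrable finite
group $G$ has an integral of order at most
\[\bigl(|\Aut(G)|\,|Z(G)|^{2\mu(G)}\bigr)^{d(Z(G))+1},\]
where $d$ and $\mu$ denote the least and greatest sizes of a minimal generating
set. In terms of $n$ alone this gives $f(n)\le n^{O((\log n)^2)}$. We know of no
earlier lower bound for $f$ exceeding $n^3$.

Write $n=\prod p^{a_p}$. We find that the growth of $f$ is governed by
\[\Lambda(n)=\prod_p p^{a_p^2/4}.\]
In Section~\ref{s:upper} we prove a bound which implies $f(n)\le n^3\Lambda(n)$,
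and which confirms the conjecture for cube-free $n$. The exponent $a^2/4$ arises
as the maximum of $k(a-k)$. Roughly, the part of $G$ which forces an integral to
have many generators cannot also force those generators to have large order.

In Sections~\ref{s:odd} and~\ref{s:two} we construct, for every prime $p$,
integrable groups of order $p^a$ all of whose integrals have order at least
$p^{(1/4-o(1))a^2}$. Thus the conjecture is false, no polynomial bound holds, and
the constant $1/4$ is best possible at every prime. The results are combined in
Theorem~\ref{t:main}. They determine $f(n)$ up to a fixed power of $n$ whenever
$n$ is odd, and give
\[\max_{n\le x}f(n)=x^{(1/4+o(1))\log_2x}.\]
At the prime $2$ our error term is weaker than at odd primes, and we do not
determine its true size.

Bounds of a similar shape occur in work on the converse of Schur's theorem.
Podoski and Szegedy \cite{ps} proved that $|H:Z(H)|\le|H'|^{c\log_2|H'|}$ for
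capable groups $H$, and that this is essentially sharp. Examples of that kind
give no lower bound for $f$, since we need \emph{every} group with the given
derived group to be large.

\section{Preliminaries}
\label{s:prelim}

From now on all groups are finite, and $[x,y]=x^{-1}y^{-1}xy$. If $H$ is an
integral of $G$, we identify $G$ with $H'$.

We use three standard facts about a group $K$ \cite[Chapter III]{huppert}. First,
$Z(K)\cap K'\le\Phi(K)$. Second, a normal subgroup which is nilpotent modulo
$\Phi(K)$ is nilpotent. Third, a nilpotent normal subgroup centralises every
chief factor. We also need the following theorem, due to Herzog, Kaplan and Lev
\cite[Theorem A]{hkl} and independently to Halasi and Podoski
\cite[Theorem 1.1]{hp}.

\begin{theorem}\label{t:hkl}
If $\Phi(K)=1$, then $|K:Z(K)|\le|K'|^2$.
\end{theorem}

The centre of a smallest integral is controlled by Hall's theory of isoclinism.

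\begin{lemma}\label{l:stem}
If $H$ is an integral of $G$ of least order, then $Z(H)\le G$.
\end{lemma}

\begin{proof}
By \cite{hall}, $H$ is isoclinic to a group $H_0$ with $Z(H_0)\le H_0'$. An
isoclinism gives $H_0/Z(H_0)\cong H/Z(H)$, and an isomorphism $H_0'\to H'$ taking
$Z(H_0)$ onto $Z(H)\cap H'$. So $H_0$ is an integral of $G$ of order
$|H:Z(H)|\,|Z(H)\cap G|$, and the minimality of $|H|$ gives the result.
\end{proof}

\begin{lemma}\label{l:stab}
Let $N_0\ge N_1\ge\dots\ge N_\ell=1$ be normal subgroups of $H$ whose successive
quotients are elementary abelian $p$-groups. If $y\in H$ centralises these
quotients and $[H,y]\le N_0$, then $y^{p^\ell}\in Z(H)$.
\end{lemma}

\begin{proof}
If $z$ is a power of $y$ with $[H,z]\le N_i$, then
$[h,z^p]\equiv[h,z]^p\equiv1$ modulo $N_{i+1}$ for all $h\in H$. Now use
induction on $i$.
\end{proof}

Both lower bounds rest on the next lemma. (For related results on groups with
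cyclic derived group, see \cite{cheng} and \cite[Section 5.1]{accmq}.) An
\emph{alternating form} on a group $K$, with values in $\F_p$, means one on the
vector space $K/K'K^p$.

\begin{lemma}\label{l:cyclic}
Let $N$ be a cyclic normal subgroup of $K$ of order $p^m>1$, with $K'\le N$ and
$[N,K]\le N^p$. Suppose that the alternating form $\omega(x,y)=[x,y]N^p$ has rank
$\varrho\ge4$. Then $p^{\varrho m}$ divides $|K:N|$.
\end{lemma}

\begin{proof}
Identify $N$ with $\Z/p^m$, and let $x\in K$ act on it as multiplication by the
integer $1+\chi(x)$. Since $K$ is metabelian, the Hall--Witt identity gives
\[\chi(z)[x,y]+\chi(x)[y,z]+\chi(y)[z,x]=0.\]
Suppose that $N$ is not central. Then the largest power $p^j$ dividing all the
$\chi(x)$ has $j<m$. With $\lambda=\chi/p^j\bmod p$, we obtain
\[\lambda(z)\omega(x,y)+\lambda(x)\omega(y,z)+\lambda(y)\omega(z,x)=0.\]
Choose $z$ with $\lambda(z)\ne0$. Then $\omega$ vanishes on the subspace
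$z^\perp$, of codimension at most $1$, so $\varrho\le2$, a contradiction.

Hence $N$ is central and commutation is bilinear. Choose $x_1,\dots,x_\varrho$
such that the matrix $([x_i,x_j])$ is invertible modulo $p$, and so modulo $p^m$.
Then $x\mapsto([x,x_i])_i$ is a homomorphism from $K/N$ onto $(\Z/p^m)^\varrho$.
\end{proof}

\section{Small integrals}
\label{s:upper}

In this section we prove the upper bound.

\begin{theorem}\label{t:upper}
An integrable group of order $n=\prod p^{a_p}$ has an integral of order at most
\[n^2\prod_p p^{\lfloor(a_p+1)^2/4\rfloor}.\]
\end{theorem}

Let $H$ be an integral of least order of a group $G$ of order $n$. Define $Y$ by
$Y/\Phi(H)=Z(H/\Phi(H))$, and put $Q=Y\cap G$. By the facts recalled in
Section~\ref{s:prelim}, $Y$ is nilpotent and $Q=\Phi(H)\cap G$. Let $Y_p$ and
$Q_p$ be the Sylow $p$-subgroups of $Y$ and $Q$. They are normal in $H$, and
$[H,Y_p]\le Q_p$.

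Let $\mathcal R$ be the set of normal subgroups $R<G$ of $H$ such that $G/R$ is an
abelian chief factor of $H$. Let $R_0$ be their intersection (with $R_0=G$ if
there are none). Then $G/R_0$ is a completely reducible $H$-module centralised by
$Y$. Fix a decomposition of it into simple summands. For each prime $p$, whether
or not it divides $n$, define integers as follows:
\begin{itemize}\itemsep0pt
\item $d_p$ is the rank of the Sylow $p$-subgroup of $H/G$;
\item $p^{e_p}$ is the exponent of $Y_p/Q_p$;
\item $k_p$ is the number of central summands of $G/R_0$ of order $p$;
\item $p^{b_p}$ is the product of the orders of the non-central summands which
are $p$-groups;
\item $s_p$ is the number of subgroups of index $p$ in $H$ which are centralisers
of non-central summands.
\end{itemize}
A summand on which $H$ induces a group of order $p$ has more than $p$ elements,
and distinct centralisers belong to distinct summands. Therefore
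\begin{equation}\label{e:sb}
\prod_p p^{s_p}\le\prod_p p^{b_p}.
\end{equation}

\begin{lemma}\label{l:exp}
We have $|H|\le n^2\prod_p p^{(d_p-1)e_p}$, and $e_p+k_p\le a_p-b_p+1$ for
each~$p$.
\end{lemma}

\begin{proof}
Theorem~\ref{t:hkl}, applied to $H/\Phi(H)$, gives $|H:Y|\le(n/|Q|)^2$. So
\[|H|\le n^2\,\frac{|Y:Q|}{|Q|}.\]
Since $Y_p/Q_p$ embeds in $H/G$, its order is at most $p^{d_pe_p}$. By
Lemma~\ref{l:stem} we have $Y_p\cap Z(H)\le Q_p$. So Lemma~\ref{l:stab}, applied
to an $H$-chief series of $Q_p$, shows that $p^{e_p}\le|Q_p|$. This proves the
first assertion.

For the second, take the series which passes from $Q_p$ to $Q_p\cap R_0$ in one
step and continues with an $H$-chief series. Its first quotient is elementary
abelian and centralised by $Y$. As the $p$-part of $|R_0|$ is $p^{a_p-b_p-k_p}$,
the series has length at most $1+a_p-b_p-k_p$. Apply Lemma~\ref{l:stab} again.
\end{proof}

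\begin{lemma}\label{l:count}
If $d_p\ge1$, then $(d_p-1)(d_p-1-k_p)\le s_p$.
\end{lemma}

\begin{proof}
We omit the subscript $p$, and write $[j]=(p^j-1)/(p-1)$. There are $[d]$
subgroups $M$ of index $p$ in $H$ containing $G$. By minimality each satisfies
$G'\le M'<G$. Since $M'$ is normal in $H$, there is $R\in\mathcal R$ with $M/R$
abelian.

If $G/R$ is non-central, then $M=C_H(G/R)$. This accounts for at most $s$ of the
subgroups $M$.

Suppose that $G/R$ is central, and so of prime order. Write
$H=M\langle h\rangle$. As $H/R$ is non-abelian, $x\mapsto[x,h]R$ is a homomorphism
from $M$ onto $G/R$. Since $[x,h]^p\equiv[x,h^p]\equiv1$ modulo $R$, we have
$|G/R|=p$. The kernel is central modulo $R$, so $Z(H/R)$ has index $p^2$. Every
abelian subgroup of index $p$ in $H/R$ contains the centre, so there are at most
$p+1$ of them. There are $[k]$ members $R$ of $\mathcal R$ with $G/R$ central of
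order $p$. We conclude that $s\ge[d]-(p+1)[k]$.

Put $u=d-1-k$. We may assume that $u\ge1$, and then
\begin{align*}
s&\ge1-[k]+\sum_{i=k+1}^{d-1}p^i\ \ge\ p^k(p+\dots+p^u-1)\\
&\ge2^k(2^{u+1}-3)\ \ge\ (k+1)u^2\ \ge\ (k+u)u,
\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Put $g(a)=\lfloor(a+1)^2/4\rfloor$. This function is strictly increasing on the
non-negative integers, and $g(0)=0$. Omit the subscript $p$ again. If $d\ge1$, the
two lemmas give
\begin{align*}
(d-1)e&=(d-1)\bigl(e+k-(d-1)\bigr)+(d-1)(d-1-k)\\
&\le\lfloor(e+k)^2/4\rfloor+s\ \le\ g(a-b)+s.
\end{align*}
If $d=0$ then $e=0$, and the same bound holds. Since $g(a-b)\le g(a)-b$, we obtain
$|H|\le n^2\prod_p p^{g(a_p)-b_p+s_p}$, and \eqref{e:sb} finishes the proof.
\end{proof}

Since $g(a)=a$ for $a\le2$, and $g(a)\le a^2/4+a$ for all $a$, we have:

\begin{cor}\label{c:upper}
For all $n$, $f(n)\le n^3\Lambda(n)$. If $n$ is cube-free, then $f(n)\le n^3$.\qed
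\end{cor}

\section{Groups of odd prime-power order}
\label{s:odd}

Throughout this section $p$ is an odd prime, $r\ge107$ and $m\ge3$. We construct
a group $X$ of class $2$ with very few automorphisms, and multiply it by an
abelian group just large enough for the product to be integrable. Any integral
then has to make full use of the abelian factor.

Put $q=p^r$. Choose $\theta\in\F_q$ of degree $r$ over $\F_p$ such that no
non-identity element of $\PGL_2(p)$, acting by fractional linear maps, takes
$\theta$ to a Galois conjugate of $\theta$. This is possible because an unsuitable
element satisfies $\theta^{p^i}=h(\theta)$ for some $0\le i\le r/2$ and
$h\in\PGL_2(p)$ with $(i,h)\ne(0,1)$. Each such equation has at most $p^i+1$
solutions, so at most $3p^{3+r/2}<q$ elements are unsuitable.

Regard $V=\F_q^2$ as an $\F_p$-space, let $D=\F_p^2$, and let
$\Tr:\F_q\to\F_p$ be the trace. Define $b=(b_1,b_2):V\times V\to D$ and
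$\pi:V\to D$ by
\begin{gather*}
b_1(v,v')=\Tr\det(v,v'),\qquad b_2(v,v')=b_1(\theta v,v')=b_1(v,\theta v'),\\
\pi(v_1,v_2)=(\Tr v_1,\Tr v_2).
\end{gather*}
The form $b_1$ is non-degenerate, and multiplication by $\theta$ has no eigenvalue
in $\F_{p^2}$. So every non-trivial linear combination of $b_1$ and $b_2$ is
non-degenerate, even after scalars are extended to $\F_{p^2}$.

We use the Baer correspondence \cite{baer}: a Lie ring of odd order and class $2$
is a group under $x*y=x+y+\frac12[x,y]$. In this group commutators are Lie
brackets and powers are multiples, and Lie automorphisms are group automorphisms.
Let $X$ be an additive group with subgroup $D$ and quotient $X/D=V$, such that
$px=\pi(\bar x)$, where $\bar x=x+D$. Give it the bracket
$[x,x']=b(\bar x,\bar x')$. We also write $X$ for the corresponding group, so that
$X'=Z(X)=D$. Our example is
\[G=X\times C_p^3\times\langle w\rangle,\qquad\langle w\rangle\cong C_{p^m},
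\qquad|G|=p^{2r+m+5}.\]

\begin{lemma}\label{l:oddint}
The group $G$ is integrable.
\end{lemma}

\begin{proof}
Let $U=(\Z/p^m)^{2r}$. Since $p^2X=0$, there is an additive map $\iota:U\to X$
inducing an isomorphism $U/pU\to V$. Write $\bar u$ for the image of $u$ in $V$.
Let $D_1$ be a copy of $D$, with isomorphism $\epsilon:D\to D_1$. Let
$D_0=\Z/p^m\oplus\Z/p$, and let $\nu:D_0\to D$ be reduction modulo $p$. Using a
basis of $U$, choose an alternating bilinear map $\tilde b:U\times U\to D_0$ with
$\nu\tilde b(u,u')=b(\bar u,\bar u')$.

Extend the bracket of $X$ to $L=U\oplus X\oplus D_1\oplus D_0$ by making $D_0$ and
$D_1$ central and setting
\[[u,u']=\tilde b(u,u'),\qquad[u,x]=\epsilon b(\bar u,\bar x).\]
Then $L$ has class $2$, and $L'=D\oplus D_1\oplus D_0$. Define an additive
bijection $t$ of $L$ which fixes $X$ pointwise, by
\[u\mapsto u+\iota u,\qquad\epsilon d\mapsto\epsilon d+d,\qquad
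d_0\mapsto d_0+2\epsilon\nu d_0+\nu d_0\]
for $u\in U$, $d\in D$ and $d_0\in D_0$. We have
\begin{align*}
[tu,tu']&=\tilde b(u,u')+2\epsilon b(\bar u,\bar u')+b(\bar u,\bar u')=t[u,u'],\\
[tu,tx]&=\epsilon b(\bar u,\bar x)+b(\bar u,\bar x)=t[u,x],
\end{align*}
so $t$ is an automorphism. The derived group of $L\rtimes\langle t\rangle$ is
$L'+(t-1)L=X\oplus D_1\oplus D_0$, which is isomorphic to $G$.
\end{proof}

\begin{lemma}\label{l:rigid}
Every automorphism of $X\times C_p^4$ acts trivially on the central quotient $V$
and on the derived group $D$.
\end{lemma}

\begin{proof}
Let it induce $g$ on $V$ and $h=(h_{ij})$ on $D$. Then $b(gv,gv')=hb(v,v')$ and
$\pi g=h\pi$. The first equation says that
\begin{align*}
b_1(gv,gv')&=b_1((h_{11}+h_{12}\theta)v,v'),\\
b_1(\theta gv,gv')&=b_1((h_{21}+h_{22}\theta)v,v').
\end{align*}
Hence $g^{-1}\theta g$ is multiplication by
$(h_{21}+h_{22}\theta)/(h_{11}+h_{12}\theta)$, and this element of $\F_q$ has the
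same minimal polynomial as $\theta$. By the choice of $\theta$, the matrix $h$ is
a scalar $\eta$, and so $g$ is $\F_q$-linear.

Now $(g-\eta)V$ is an $\F_q$-subspace contained in $\ker\pi$, so it is zero. Thus
$g=\eta$. The first equation now gives $\eta^2=\eta$, whence $\eta=1$.
\end{proof}

\begin{prop}\label{p:odd}
If $H$ is an integral of $G$, then $p^{(2r-210)(m-2)}$ divides $|H:G|$.
\end{prop}

\begin{proof}
The elements of $G$ of order dividing $p^2$ form a characteristic subgroup
$\Omega$, and $G/\Omega$ is cyclic of order $p^{m-2}$. Let $\tau:G\to\F_p$ be the
homomorphism with $\tau(\Omega)=0$ and $\tau(w)=1$; its kernel is characteristic.

We work in $\overline H=H/Z(G)^p$, whose derived group is
$\overline G=G/\langle w^p\rangle=X\times C_p^4$. Write $Z=Z(\overline G)$
additively, and put $S=Z\cap\ker\tau$. These are normal subgroups of
$\overline H$, of dimensions $6$ and $5$. Let $C=C_{\overline H}(Z)$, which contains
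$\overline G$. Since $C$ centralises $w$, the formula
$\omega(u,u')=\tau([u,u'])$ defines an alternating form on $C$. We shall show that
\begin{equation}\label{e:rank}
\operatorname{rank}\omega\ge2r-210.
\end{equation}
The proposition then follows from Lemma~\ref{l:cyclic}, with $N=G/\Omega$ and
$K=\widetilde C/\Omega$, where $\widetilde C$ is the preimage of $C$ in $H$.

\medskip\noindent\textbf{Step 1: two identities.}
By Lemma~\ref{l:rigid}, $\overline H$ centralises $V=\overline G/Z$ and $D$. So for
$x\in\overline H$ we have homomorphisms
\[\delta_x:\overline G\to Z,\quad g\mapsto[g,x],\qquad\text{and}\qquad
T_x:C\to V,\quad u\mapsto[u,x]Z.\]
Moreover $\delta_xD=0$, and $x\mapsto T_x$ is a homomorphism. For $u\in C$, the
map $\delta_u$ factors through $V$. It takes values in $S$, because
$\overline G=(\ker\tau)Z$.

Let $u\in C$, and let $g\in\overline G$ have image $v\in V$. Then
\[g^{xu}=g\cdot(\delta_xg+\delta_uv),\qquad
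g^{ux}=g\cdot(\delta_xg+\delta_uv+\delta_x\delta_uv).\]
Since $ux=xu[u,x]$, it follows that
\begin{equation}\label{e:one}
\delta_x\delta_uv=b(v,T_xu).
\end{equation}
In particular $T_x=0$ for $x\in C$, so $C'\le Z$ and $C$ has class at most $2$.
For $u,u'\in C$, expanding $[u,u']^x=[u[u,x],u'[u',x]]$ therefore gives
\[\delta_x[u,u']=\delta_{u'}T_xu-\delta_uT_xu'+b(T_xu,T_xu').\]
Applying $\delta_y$, for $y\in\overline H$, and using \eqref{e:one}, we get
\begin{equation}\label{e:two}
\delta_y\delta_x[u,u']=b(T_xu,T_yu')+b(T_yu,T_xu').
\end{equation}

\medskip\noindent\textbf{Step 2: the maps $T_x$.}
Let $\mathcal T=\{T_x:x\in\overline H\}$, an $\F_p$-subspace of the $\F_q$-space
$\Hom(C,V)$, and let $V_0=\sum_xT_xC$. Commutation induces an alternating bilinear
map on the abelian group $\overline H/C$ whose values span $V/V_0$. Since
$\overline H/C$ embeds in $\GL_6(p)$, its Sylow $p$-subgroup has order at most
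$p^{15}$. So $\dim V/V_0\le\binom{15}2=105$, and consequently:
\begin{itemize}
\item[$(*)$] every non-trivial combination of $b_1$ and $b_2$, with coefficients
in $\F_{p^2}$, has rank at least $2r-210$ on $V_0\otimes\F_{p^2}$.
\end{itemize}

Let $S_1$ be the span of all $\delta_uv$ with $u\in C$ and $v\in V$. Then
$D\le S_1\le S$, and $\delta_xS_1\le D$ by \eqref{e:one}. For
$x,y\in\overline H$, define a linear functional $\ell$ on $S_1/D$ by adding the
first coordinate of $\delta_x$ to the second coordinate of $\delta_y$. By
\eqref{e:one},
\[b_1\bigl(v,(T_x+\theta T_y)u\bigr)=\ell(\delta_uv),\]
so $\ell$ determines $T_x+\theta T_y$. Hence
\[\dim(\mathcal T+\theta\mathcal T)\le\dim S_1/D\le3.\]
Now $\mathcal T\ne0$, as $V_0\ne0$. Also $\theta\mathcal T\ne\mathcal T$, since a
non-zero $\F_q$-space has dimension at least $r$ over $\F_p$. So $\dim\mathcal T$
is $1$ or $2$.

\medskip\noindent\textbf{Step 3: the case $\dim\mathcal T=1$.}
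Let $T=T_x$ span $\mathcal T$, so that $TC=V_0$, and let $\delta$ be the
restriction of $\delta_x$ to $Z$. By \eqref{e:two},
\[\delta^2[u,u']=2b(Tu,Tu').\]
These values span $D$, by $(*)$. So there are $z_1,z_2\in Z$ such that
$\delta^2z_1,\delta^2z_2$ is a basis of $D$. As $\delta D=0$, the six vectors
$\delta^jz_i$ with $0\le j\le2$ are independent, and hence form a basis of $Z$.
Thus $\delta$ is nilpotent and $\ker\delta^2=\delta Z$.

The hyperplane $S$ is $\delta$-invariant, so it contains $\delta Z$. Therefore
$\tau|_Z=\lambda\delta^2$ for some non-zero functional $\lambda$ on $D$. This gives
$\omega(u,u')=2\lambda b(Tu,Tu')$, and \eqref{e:rank} follows from $(*)$.

\medskip\noindent\textbf{Step 4: the case $\dim\mathcal T=2$.}
Here $\dim(\mathcal T+\theta\mathcal T)=3$. So $S_1=S$ and
$\mathcal T\cap\theta\mathcal T\ne0$, and $\mathcal T$ has a basis of the form
$T,\theta T$. Each $\delta_y\delta_x$ vanishes on $S$, so
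\[\delta_y\delta_x[u,u']=\omega(u,u')\,\delta_y\delta_xw.\]
Take $T_x=\theta^iT$ and $T_y=\theta^jT$ in \eqref{e:two}, with $i,j\in\{0,1\}$.
The two terms on its right are then equal. So there are $2\times2$ matrices
$B_1,B_2$ over $\F_p$ with
\[b_l(\theta^iTu,\theta^jTu')=(B_l)_{ij}\,\omega(u,u')\qquad(l=1,2).\]
In other words, $b_l$ pulls back to $B_l\otimes\omega$ under the surjection
\[(C/C'C^p)^2\to V_0,\qquad(u_0,u_1)\mapsto Tu_0+\theta Tu_1.\]
Some non-trivial combination of $B_1$ and $B_2$ over $\F_{p^2}$ is singular. The
corresponding combination of $b_1$ and $b_2$ has rank at most
$\operatorname{rank}\omega$ on $V_0\otimes\F_{p^2}$. Again \eqref{e:rank} follows
from $(*)$.
\end{proof}

\begin{theorem}\label{t:odd}
For every odd prime $p$ and every $a\ge1$, there is an integrable group of order
$p^a$ each of whose integrals has a Sylow $p$-subgroup of order at least
$p^{a^2/4-109a}$.
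\end{theorem}

\begin{proof}
For $a\le436$ the bound is trivial, and we take a cyclic group (which has a
dihedral integral). Otherwise choose $r$ such that $2r-210$ is within $1$ of
$(a-217)/2$, and put $m=a-2r-5$. Then $(2r-210)+(m-2)=a-217$, so
\[(2r-210)(m-2)\ge(a-217)^2/4-1\ge a^2/4-109a.\]
Apply Lemma~\ref{l:oddint} and Proposition~\ref{p:odd}.
\end{proof}

\begin{remark}\label{r:explicit}
Taking $r=117$ and $m=24$ gives an integrable group of order $n=p^{263}$ whose
integrals all have order at least $p^{791}>n^3$.
\end{remark}

\section{$2$-groups}
\label{s:two}

The last argument divides by $2$, so the prime $2$ needs another construction.
We first find a linear group $\Gamma$ such that all integrals of $\Gamma'$ within
$\Gamma$ carry a form of large rank. We then build a $2$-group all of whose
integrals map into $\Gamma$. Prescribing the linear group induced by the
automorphisms of a $p$-group is a familiar idea, as in Bryant and Kov\'acs
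\cite{bk}. Here it must be done with very little increase in order, and without
losing integrability.

Let $r,s\ge2$ and $m\ge4$. Put
\[M=A_1\oplus B_1\oplus B_2\oplus B_3\oplus A_2,\qquad A_i=\F_2^r,\quad
B_i=\F_2^s.\]
Let $\Gamma$ be the group of all block matrices, acting on row vectors, of the
form
\[\begin{pmatrix}
I&0&X&*&*\\0&I&tI&*&*\\0&0&I&tI&Y\\0&0&0&I&0\\0&0&0&0&I
\end{pmatrix},\]
where $t\in\F_2$, and $X$, $Y$ and the starred blocks are arbitrary. Taking
$(t,X,Y)$ is a homomorphism from $\Gamma$ onto a vector space. The commutator of
elements with images $(t,X,Y)$ and $(t',X',Y')$ lies in the kernel, and its
starred blocks are
\begin{equation}\label{e:comm}
\begin{pmatrix}t'X+tX'&XY'+X'Y\\0&t'Y+tY'\end{pmatrix}.
\end{equation}
So $W=\Gamma'$ consists of the elements of the kernel whose lower left starred
block is zero. It is elementary abelian of order $2^{2rs+r^2}$, and $[M,W,W]=0$.
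For $g\in\Gamma$, let $\tau(g)$ be the trace of its upper right $r\times r$ block.

\begin{lemma}\label{l:gamma}
If $\Delta\le\Gamma$ and $\Delta'=W$, then the alternating form $\tau([g,h])$ on
$\Delta$ has rank $2rs$.
\end{lemma}

\begin{proof}
Let $\overline\Delta$ be the space of triples $(t,X,Y)$ coming from $\Delta$. The
diagonal blocks in \eqref{e:comm} are the last two entries of
$t'(t,X,Y)+t(t',X',Y')$, a triple with first entry $0$. As $\Delta'=W$, it follows
that $\overline\Delta$ contains every triple $(0,X,Y)$. The form in question is
$\tr(XY'+X'Y)$, which is non-degenerate on the space of pairs $(X,Y)$.
\end{proof}

Let $\Gamma$ act diagonally on $V=M\oplus M$. The next lemma uses the standard
device of encoding linear maps by their graphs; compare Brenner \cite{brenner}.
The point is that the number of subspaces does not depend on $r$ and $s$.

\begin{lemma}\label{l:subspaces}
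There are subspaces $V_1=V,V_2,\dots,V_{39}$ of $V$ such that $\Gamma$ is the group
of all elements of $\GL(V)$ which preserve each $V_i$.
\end{lemma}

\begin{proof}
The elements preserving $M\oplus0$, $0\oplus M$ and the diagonal are those of the
form $g\oplus g$. Let $\phi:E/E_0\to F/F_0$ be a linear map between sections of
$M$. Say that $g$ \emph{respects} $\phi$ if it preserves $E,E_0,F,F_0$ and commutes
with $\phi$. This holds precisely when $g\oplus g$ preserves five subspaces of $V$:
the copies of these four in $M\oplus0$, and
\[\{(x,y)\in E\oplus F:\phi(x+E_0)=y+F_0\}.\]
So it suffices to find seven maps such that $g\in\GL(M)$ respects them all if and
only if $g\in\Gamma$.

Put $M_3=B_3\oplus A_2$, $M_2=B_2\oplus M_3$ and $M_1=B_1\oplus M_2$. We take:
\begin{enumerate}\itemsep0pt
\item[(a)] two generators of the algebra $\End(M/M_2)$;
\item[(b)] an isomorphism $M/M_2\to M_3$ and an injection $M_2/M_3\to M_3$;
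\item[(c)] the maps $\phi_i\oplus\phi_i$ on $M_1/M_3=B_1\oplus B_2$, where
$\phi_1,\phi_2$ generate $\End(\F_2^s)$;
\item[(d)] the natural identification of $M_1/M_3=B_1\oplus B_2$ with
$M_2/A_2=B_2\oplus B_3$.
\end{enumerate}
(A full matrix algebra is generated by a nilpotent Jordan block and its
transpose.) An element $g$ respects (a) and (b) exactly when it preserves the
series $M>M_2>M_3>0$ and acts trivially on its factors. Given this, (c) says that
the block of $g$ from $B_1$ to $B_2$ is scalar, and (d) says that it equals the
block from $B_2$ to $B_3$.
\end{proof}

\paragraph{Construction.}
We first enlarge $W$ so that it has a large cyclic quotient. Let $\Theta_m$ be the
group of triples $(X,Y,z)$, where $X$ and $Y$ are $r\times s$ and $s\times r$
matrices over $\Z/2^m$ and $z\in\Z/2^m$, with product
\[(X,Y,z)(X',Y',z')=(X+X',\,Y+Y',\,z+z'+\tr XY').\]
Both $\Theta_m$ and $\Gamma$ map onto $\Theta_1$, the latter by
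$g\mapsto(X,Y,\tau(g))$. Let $P\le\Gamma\times\Theta_m$ consist of the pairs with
the same image in $\Theta_1$. Then
\[P'=\{(w,z)\in W\times\Z/2^m:\tau(w)\equiv z\pmod 2\}.\]
Indeed $P'$ lies in this group and projects onto both factors. Squaring an element
$(w,1)$ shows that it contains $\{1\}\times2\Z/2^m\Z$, which gives equality. We let
$P$ act on $V$ through $\Gamma$.

Next we define a group which records the subspaces $V_i$. For $1\le i\le39$ let
$E_i$ be an $\F_2$-space of dimension $2^i$, and put
\[N_1=V\oplus\bigoplus_i(V_i\otimes E_i),\qquad J_1=\bigoplus_iE_i^*,\qquad
L_1=N_1\rtimes J_1.\]
Here $(y_i)\in J_1$ fixes $V$ pointwise and sends $v\otimes e\in V_i\otimes E_i$ to
$v\otimes e+y_i(e)v$. Then $L_1'=V$ is central in $L_1$. For $\lambda\in V^*$, the
alternating form $\lambda([x,y])$ on $L_1$ has rank
\begin{equation}\label{e:binary}
2\sum_{i:\ \lambda(V_i)\ne0}2^i.
\end{equation}

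A second group will allow us to recover $L_1$ from a characteristic section. Let
$R=\F_8[\xi]/(\xi^6)$, and put
\[N_2=V\otimes_{\F_2}R,\qquad J_2=1+\xi R,\qquad L_2=N_2\rtimes J_2,\]
with $J_2$ acting by multiplication on $R$. The action of $P$ on $V$ preserves each
$V_i$, and so gives an action on $L=L_1\times L_2$ which is trivial on $J_1$ and
$J_2$. Our example is
\[G=L\rtimes P'.\]
The group $L$ does not depend on $m$, and $\log_2|L|=O(r+s)$ with an absolute
implied constant. Also
\begin{equation}\label{e:order}
\log_2|G|=m+2rs+r^2-1+\log_2|L|.
\end{equation}

\begin{lemma}\label{l:twoint}
The group $G$ is integrable.
\end{lemma}

\begin{proof}
Choose an element of each $\GL(E_i)$ fixing no non-zero vector. Together they
induce an automorphism of $L_1$ which is trivial on $V$ and fixed-point-free on
$L_1/V$. Let $\zeta$ generate $\F_8^\times$, and define an automorphism of $L_2$ by
\[v\otimes h(\xi)\mapsto v\otimes\zeta h(\zeta\xi)\ \text{ on }N_2,\qquad
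h(\xi)\mapsto h(\zeta\xi)\ \text{ on }J_2.\]
It is fixed-point-free, since $\zeta^j\ne1$ for $1\le j\le6$.

The resulting automorphism $\sigma$ of $L$ commutes with the action of $P$. Put
$K=L\rtimes(P\times\langle\sigma\rangle)$. Then $K'$ contains $L_1'$, and
$x\mapsto[x,\sigma]$ is a bijection of $L/L_1'$. So $L\le K'$, and $K'=G$.
\end{proof}

\begin{prop}\label{p:two}
If $H$ is an integral of $G$, then $2^{2rs(m-3)}$ divides $|H:G|$.
\end{prop}

\begin{proof}
Write $G=N\rtimes J$, where $N=N_1\oplus N_2$ and $J=J_1\times J_2\times P'$ are
abelian. The fourth term of the lower central series is
$\gamma_4(G)=[N,J,J,J]$. Now $J_2$ centralises $N_1$, and
$[N_1,J_1,J_1]=[N_1,P',P']=0$, so $[N_1,J,J,J]=0$. Hence
\[V\otimes\xi^3R=[N_2,J_2,J_2,J_2]\le\gamma_4(G)\le N_2.\]

Let $C=C_G(\gamma_4(G))$, and let $P_0$ be the kernel of $P'\to W$. Clearly $C$
contains $N$, $J_1$ and $P_0$. Suppose that $(h,y)\in J_2\times P'$ lies in $C$.
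Its action on $V\otimes\xi^5R$ shows that $y\in P_0$. Its action on
$V\otimes\xi^3R$ then shows that $h\in1+\xi^3R$, so $[N_2,h]\le\gamma_4(G)$.
Therefore the characteristic section $C/\gamma_4(G)$ is the direct product of
$L_1$ and an abelian group. Its derived group is $V$, on which $G$ acts through
the projections $G\to P'\to W$.

Conjugation on this derived group gives a homomorphism $\rho:H\to\GL(V)$ with
$\rho(G)=W$. The dual action of $H$ on $V^*$ preserves the rank \eqref{e:binary}.
By uniqueness of binary expansions, it preserves the annihilator of each $V_i$.
So $\rho(H)\le\Gamma$, by Lemma~\ref{l:subspaces}. Since $\rho(H)'=W$,
Lemma~\ref{l:gamma} shows that the form $\tau\rho([x,y])$ on $H$ has rank $2rs$.

Finally, let $\psi:G\to P'\to\Z/2^m$ be the projection, so that
$\psi\equiv\tau\rho\pmod2$ on $G$. Let $\Omega$ be the characteristic subgroup of
$G$ generated by the elements of order dividing $8$. It contains $N$, $J_1$, $J_2$
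and $P'\cap\ker\psi$, and hence $\ker\psi$. Since $(1,2^{m-3})\in P'$, its image
under $\psi$ is the subgroup of order $8$. So $G/\Omega$ is cyclic of order
$2^{m-3}$, and its quotient of order $2$ is given by $\tau\rho$. Apply
Lemma~\ref{l:cyclic} to the subgroup $G/\Omega$ of $H/\Omega$.
\end{proof}

\begin{theorem}\label{t:two}
There is a constant $c$ such that, for every $a\ge1$, there is an integrable group
of order $2^a$ each of whose integrals has a Sylow $2$-subgroup of order at least
$2^{a^2/4-ca^{5/3}}$.
\end{theorem}

\begin{proof}
For large $a$, put $r=\lfloor a^{1/3}\rfloor$ and $s=\lfloor a/(4r)\rfloor$, and use
\eqref{e:order} to choose $m$ with $|G|=2^a$. Then $2rs=a/2+O(a^{1/3})$ and
$m=a/2+O(a^{2/3})$. Apply Lemma~\ref{l:twoint} and Proposition~\ref{p:two}. For the
finitely many remaining $a$, take a cyclic group and increase $c$.
\end{proof}

\section{Orders of smallest integrals}
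\label{s:main}

We can now estimate $f(n)$ for every $n$.

\begin{theorem}\label{t:main}
Let $n=\prod p^{a_p}$ and $\Lambda(n)=\prod p^{a_p^2/4}$.
\begin{enumerate}
\item[(a)] There is an absolute constant $c$ such that, for all $n$,
\[2^{-ca_2^{5/3}}\,n^{-109}\,\Lambda(n)\le f(n)\le n^3\Lambda(n).\]
In particular, $n^{-109}\Lambda(n)\le f(n)\le n^3\Lambda(n)$ for all odd $n$.
\item[(b)] We have $f(n)\le n^{3+\frac14\log_2n}$ for all $n$, and
\[\max_{n\le x}f(n)=x^{(1/4+o(1))\log_2x}\qquad(x\to\infty).\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The upper bound is Corollary~\ref{c:upper}. For each prime $p$ dividing $n$,
let $G_p$ be the group of order $p^{a_p}$ given by Theorem~\ref{t:odd}
or~\ref{t:two}. The direct product of integrals of the $G_p$ is an integral of
$G=\prod G_p$. If $H$ is any integral of $G$, then $\prod_{q\ne p}G_q$ is normal in
$H$, and the quotient is an integral of $G_p$ (as in the treatment of direct
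products in \cite[Section 3]{accm}). This bounds the $p$-part of $|H|$ from below
for each $p$, and we multiply these bounds.

(b) Each $a_p$ is at most $\log_2n$, so $\Lambda(n)\le n^{\frac14\log_2n}$. For the
lower bound, take $n=2^{\lfloor\log_2x\rfloor}$ in (a).
\end{proof}

\section{Open problems}

The following questions are not settled by our results.

\begin{problem}
We have shown that $\log_pf(p^a)=a^2/4+O(a)$ for odd $p$, but only that
$\log_2f(2^a)=a^2/4+O(a^{5/3})$. What is the true size of the error term when
$p=2$?
\end{problem}

\begin{problem}
What is the least $n$ with $f(n)>n^3$? It is not cube-free, by
Corollary~\ref{c:upper}, and it is at most $3^{263}$, by Remark~\ref{r:explicit}.
\end{problem}

\begin{problem}
Our examples have large centres. What is the rate of growth of the function
analogous to $f$ for centreless groups?
\end{problem}

\begin{thebibliography}{99}

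\bibitem{accm}
J. Ara\'ujo, P. J. Cameron, C. Casolo and F. Matucci,
Integrals of groups,
\textit{Israel J. Math.} \textbf{234} (2019), 149--178; arXiv:1803.10179.

\bibitem{accmq}
J. Ara\'ujo, P. J. Cameron, C. Casolo, F. Matucci and C. Quadrelli,
Integrals of groups II,
\textit{Israel J. Math.} (2024), doi:10.1007/s11856-024-2610-4; arXiv:2008.13675.

\bibitem{baer}
R. Baer,
Groups with abelian central quotient group,
\textit{Trans. Amer. Math. Soc.} \textbf{44} (1938), 357--386.

\bibitem{brenner}
S. Brenner,
Endomorphism algebras of vector spaces with distinguished sets of subspaces,
\textit{J. Algebra} \textbf{6} (1967), 100--114.

\bibitem{bk}
R. M. Bryant and L. G. Kov\'acs,
Lie representations and groups of prime power order,
\textit{J. London Math. Soc.} (2) \textbf{17} (1978), 415--421.

\bibitem{cheng}
Y. Cheng,
On finite $p$-groups with cyclic commutator subgroup,
\textit{Arch. Math.} \textbf{39} (1982), 295--298.

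\bibitem{hp}
Z. Halasi and K. Podoski,
Bounds in groups with trivial Frattini subgroup,
\textit{J. Algebra} \textbf{319} (2008), 893--896.

\bibitem{hall}
P. Hall,
The classification of prime-power groups,
\textit{J. Reine Angew. Math.} \textbf{182} (1940), 130--141.

\bibitem{hkl}
M. Herzog, G. Kaplan and A. Lev,
The size of the commutator subgroup of finite groups,
\textit{J. Algebra} \textbf{320} (2008), 980--986.

\bibitem{huppert}
B. Huppert,
\textit{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{kt}
S. Kalithasan and V. Z. Thomas,
On the decidability of the integrability of finite groups,
arXiv:2602.18829 (2026).

\bibitem{ps}
K. Podoski and B. Szegedy,
Bounds for the index of the centre in capable groups,
\textit{Proc. Amer. Math. Soc.} \textbf{133} (2005), 3441--3445.

\end{thebibliography}

\end{document}
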